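# A Bit and a Qutrit Determine the Data-Processing Region of Quantum Conditional Rényi Entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conditional Rényi entropies $H^\lambda_{\alpha,z}$ are known to satisfy data processing in all dimensions exactly on a parameter region $\mathcal D$. The existing converse uses alphabets of unbounded size, entangled states and LOCC protocols. We show that at every parameter triple outside $\mathcal D$, data processing already fails for one classical bit, under a channel on side information of dimension at most three. A qubit suffices for every constraint but one. We also determine, within the classically admissible range of $\lambda$, the exact regions of monotonicity under measurements and under state preparations. Each extends strictly beyond $\mathcal D$, and their intersection recovers it.

## I. Introduction

The three-parameter conditional entropies of Rubboli, Goodarzi and Tomamichel [1] include the Petz and sandwiched families. They govern strong converse exponents of randomness extraction and state merging [3–5]. Throughout, $\alpha>0$, $\alpha\neq1$, $z>0$ and $\lambda\in\mathbb R$. Put

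$$p=\frac\alpha z,\quad q=\frac{(1-\lambda)(1-\alpha)}z,\quad r=\frac{\lambda(1-\alpha)}z,\quad \kappa=q+r=\frac{1-\alpha}z,\quad c=1-rz=(p+q)z .$$

For a state $\rho_{AB}$ with marginal $\omega=\rho_B$, restrict $B$ to the support of $\omega$ and set

$$T_\sigma=\omega^{q/2}\sigma^r\omega^{q/2},\qquad Q(\rho|\sigma)=\operatorname{Tr}\big(\rho^{p/2}(I_A\otimes T_\sigma)\rho^{p/2}\big)^z .$$

Let $Q(\rho)$ be the supremum over states $\sigma$ if $r>0$, and the infimum over faithful states if $r\le 0$. Then

$$H^\lambda_{\alpha,z}(A|B)_\rho=\frac1{1-\alpha}\log Q(\rho).$$

The *data-processing inequality* (DPI) says that this entropy does not decrease under any map $\sum_i\mathcal M^i_A\otimes\mathcal N^i_B$, where the $\mathcal M^i$ are sub-unital channels and $\{\mathcal N^i\}$ is an instrument. By [1, Theorem 5.2], it holds on $\mathcal D=\mathcal D_1\cup\mathcal D_2$. In the present variables,

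$$\begin{aligned}\mathcal D_1&=\{\alpha<1,\ \ p\le1,\ \ \kappa\le1,\ \ 0\le q\le1\},\\ \mathcal D_2&=\{\alpha>1,\ \ 1\le p\le2,\ \ \kappa\ge-1,\ \ -1\le q\le0\}.\end{aligned}$$

Goodarzi, Bao and Tomamichel [2] proved that DPI in all dimensions forces $(\alpha,z,\lambda)\in\mathcal D$. Their bounds on $z$ come from a reduction to Zhang's theorem on $\alpha$-$z$ divergences [6], in which the alphabet size of $A$ tends to infinity. Three of their four bounds on $\lambda$ also use that limit, and the fourth uses entangled states and LOCC. This leaves room for a larger region when $A$ is small or classical. With classical side information, a binary alphabet really does enlarge the region (Remark III.10).

Our first main result (Theorem III.1) shows that quantum side information leaves no such room. A classical bit, a qutrit, and channels on the qutrit alone force all of $\mathcal D$. The proof is by explicit counterexamples and does not use Zhang's theorem:

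| Order | Excluded range | $\dim B$ | Channel | Proposition |
|---|---|---|---|---|
| $\alpha<1$ | $p>1$ or $\kappa>1$ | 2 | measurement | III.2 |
| $\alpha>1$ | $p<1$ | 2 | weak dephasing | III.3 |
| $\alpha>1$ | $\kappa<-1$ | 2 | preparation | III.4 |
| $\alpha>1$ | $p>2$ | 2 | preparation | III.5 |
| $\alpha<1$ | $q<0$ | 2 | discarding $B$ | III.6 |
| $\alpha>1$ | $q>0$ | 2 | bit flip | III.7 |
| $\alpha<1$ | $q>1$ | 3 | pinching | III.8 |
| $\alpha>1$ | $q<-1$ | 2 | preparation | III.9 |

Our second main result (Theorem IV.1) identifies what survives outside $\mathcal D$. For $c>0$ and $\lambda\le1$, it gives the exact range of $z$ for monotonicity under measurements, and the exact range for monotonicity under preparations.

Several ideas have precedents. The expansion around rare symbols (Lemma II.2) and the splitting of symbols in Section IV come from [2]. Tests with $2\times2$ matrices give necessary conditions for unoptimized trace functionals in Hiai's work [7]. Comparisons of $\alpha$-$z$ divergences with maximal and measured divergences appear in [8, 9]. Classical conditional entropies on unrestricted alphabets are classified in [10].

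## II. Preliminaries

A classical–quantum state is specified by its blocks $\rho_x\ge0$, with $\omega=\sum_x\rho_x$. Then

$$Q(\rho|\sigma)=\sum_x\operatorname{Tr}\big(T_\sigma^{1/2}\rho_x^pT_\sigma^{1/2}\big)^z .$$

We write $\rho'$ for the output of the channel under discussion. A violation of DPI means $Q(\rho)>Q(\rho')$ if $\alpha<1$, and $Q(\rho)<Q(\rho')$ if $\alpha>1$. Since $Q(s\rho)=s^cQ(\rho)$, counterexamples need not be normalized.

Let $\Delta$ be the measurement in the computational basis, let $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$, and put

$$\Psi_{a,z}(S\|\omega)=\operatorname{Tr}\big(S^{a/2z}\omega^{(1-a)/z}S^{a/2z}\big)^z .$$

### A. Auxiliary Lemmas

We use three standard inequalities. If $\rho_x$ has eigenvalue $\mu$ with unit eigenvector $e$, then

$$\operatorname{Tr}\big(\rho_x^{p/2}T\rho_x^{p/2}\big)^z\ge\mu^\alpha\langle e|T|e\rangle^z\qquad(T\ge0), \tag{1}$$

with equality if $\rho_x=\mu|e\rangle\langle e|$. For $r<0$, $s>0$, $K\ge0$ and a faithful state $\sigma$, Hölder's inequality for Schatten quasi-norms gives

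$$\operatorname{Tr}\big(K^{1/2}\sigma^rK^{1/2}\big)^s\ge\big(\operatorname{Tr}K^{s/(1-rs)}\big)^{1-rs}. \tag{2}$$

For $K,S\ge0$, $0<k\le1$ and $s>0$, the Araki–Lieb–Thirring inequality [11] reads

$$\operatorname{Tr}\big(K^{k/2}S^kK^{k/2}\big)^{s/k}\le\operatorname{Tr}\big(K^{1/2}SK^{1/2}\big)^s. \tag{3}$$

Note also that $T_\sigma\ge\omega^q$ whenever $r\le0$.

**Lemma II.1.** *Let $c>0$ and $\rho_{AY}=\sum_y\rho^y_A\otimes|y\rangle\langle y|$, with $w_y=\operatorname{Tr}\rho^y>0$. Optimizing $Q(\rho|\sigma)$ over diagonal $\sigma$ gives*

$$Q_{\rm cl}(\rho)=\Big(\sum_y\big(w_y^{\,c-\alpha}\operatorname{Tr}(\rho^y)^\alpha\big)^{1/c}\Big)^c, \tag{4}$$

*which does not depend on $z$. If $r\le1$, then $Q(\rho)=Q_{\rm cl}(\rho)$.*

*Proof.* For diagonal $\sigma$ we have $Q(\rho|\sigma)=\sum_yw_y^{c-\alpha}\operatorname{Tr}(\rho^y)^\alpha\,\sigma_{yy}^{1-c}$. The scalar Hölder inequality, or its reverse, gives (4).

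In general $Q(\rho|\sigma)=\operatorname{Tr}M^z$, where $M=K^{1/2}(I\otimes\sigma^r)K^{1/2}$ and $K=(I\otimes\omega^q)\rho^p\ge0$. Work in an eigenbasis of $K$ made of product vectors $|e\rangle|y\rangle$.

Let $0<r\le1$. If $z\le1$, use $\operatorname{Tr}M^z\le\sum_jM_{jj}^z$ and $(\sigma^r)_{yy}\le\sigma_{yy}^r$. If $z\ge1$, use (3) to get $\operatorname{Tr}M^z\le\operatorname{Tr}K^z(I\otimes\sigma^{rz})$, and then $(\sigma^{rz})_{yy}\le\sigma_{yy}^{rz}$, which holds because $0<rz<1$. In both cases $Q(\rho|\sigma)\le Q(\rho|\Delta\sigma)$.

For $r<0$, use the first argument when $z\ge1$ and the second when $z\le1$. All inequalities reverse. The case $r=0$ is immediate. ∎

The next lemma is the mechanism behind [2, Proposition III.3].

**Lemma II.2.** *Let $c>0$, let $\omega$ be a faithful state, and let $S_1,\dots,S_n\ge0$. Put $G(\sigma)=\sum_i\operatorname{Tr}(S_i^{p/2}T_\sigma S_i^{p/2})^z$. With the optimization used to define $Q$, as $\varepsilon\downarrow0$,*

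$$\operatorname*{opt}_\sigma\big[\Psi_{c,z}(\omega\|\sigma)+\varepsilon G(\sigma)\big]=1+\varepsilon\sum_i\Psi_{\alpha,z}(S_i\|\omega)+o(\varepsilon).$$

*If $\omega$ is diagonal, the same holds with $\sigma$ restricted to diagonal states.*

*Proof.* For $r=0$ there is nothing to optimize. Otherwise $\sigma=\omega$ is the unique optimizer of $\Psi_{c,z}(\omega\|\sigma)$, with value $1$ [2, Lemma II.3].

The perturbed optimizers $\sigma_\varepsilon$ stay in a compact set on which both functions are continuous. For $r<0$, a sublevel set of $\Psi_{c,z}(\omega\|\cdot)$ serves, since $G\ge0$. Hence $\sigma_\varepsilon\to\omega$. The optimal value lies between $1+\varepsilon G(\omega)$ and $1+\varepsilon G(\sigma_\varepsilon)$, and $T_\omega=\omega^\kappa$. ∎

### B. A symmetric family of bit–qubit states

For $0<\varepsilon<1$ and $0<b\le b_\varepsilon:=\sqrt{\varepsilon(1-\varepsilon)}$, let $\rho^{b,\varepsilon}$ have the two blocks $\frac12R_\pm$, where

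$$R_\pm=\begin{pmatrix}1-\varepsilon&\pm b\\ \pm b&\varepsilon\end{pmatrix}.$$

Its marginal is $\omega=\operatorname{diag}(1-\varepsilon,\varepsilon)$. For $b=b_\varepsilon$, the matrix $R_\pm$ projects onto $\psi_\pm=\sqrt{1-\varepsilon}\,|0\rangle\pm\sqrt\varepsilon\,|1\rangle$.

For $0<m\le1$, let $\tau^m$ be the classical state with blocks $\frac14\operatorname{diag}(1\pm m,1\mp m)$. Preparing $\psi_+$ from $|0\rangle$ and $\psi_-$ from $|1\rangle$ maps

$$\tau^m\longmapsto\rho^{\,mb_\varepsilon,\,\varepsilon}. \tag{5}$$

**Lemma II.3.** *Let $r<0$. If $\varepsilon\to0$ and $\xi:=(b^2\varepsilon^q)^{1/(1-r)}\to0$, then*

$$2^{\alpha-1}Q(\rho^{b,\varepsilon})\ge1+\tfrac12(1-r)z\,\xi+o(\xi)-O(\varepsilon).$$

*Proof.* The top eigenvalue $\mu$ of $R_\pm$ lies in $[1-\varepsilon,1]$. Its eigenvector is $e_\pm=\cos\theta|0\rangle\pm\sin\theta|1\rangle$ with $0<\theta<\pi/2$. Comparing matrix entries gives $\mu\sin^2\theta\le\varepsilon$ and $b=(2\mu-1)\sin\theta\cos\theta\le\sin\theta$. Thus

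$$f:=(1-\varepsilon)^q\cos^2\theta=1+O(\varepsilon),\qquad g:=\varepsilon^q\sin^2\theta\ge\xi^{1-r}.$$

For any faithful $\sigma$, the numbers $y_\pm=\langle e_\pm|T_\sigma|e_\pm\rangle$ are both at least $f$. By (2) with $s=1$,

$$\max_\pm y_\pm\ge\tfrac12(y_++y_-)=\operatorname{Tr}\big[\operatorname{diag}(f,g)\sigma^r\big]\ge\big(f^{1/(1-r)}+\xi\big)^{1-r}.$$

Hence (1) gives $2^\alpha Q(\rho^{b,\varepsilon})\ge\mu^\alpha\big[f^z+(f^{1/(1-r)}+\xi)^{(1-r)z}\big]$. Expanding proves the claim. ∎

## III. Sharpness for a bit and a qutrit

We state the theorem now and assemble its proof after constructing the counterexamples.

**Theorem III.1 (Sharp DPI region in fixed dimension).** *Let $\alpha>0$, $\alpha\ne1$, $z>0$ and $\lambda\in\mathbb R$. The following are equivalent.*

1. *$(\alpha,z,\lambda)\in\mathcal D$.*
2. *$H^\lambda_{\alpha,z}$ satisfies DPI in all finite dimensions.*
3. *$H^\lambda_{\alpha,z}(X|B)_\rho\le H^\lambda_{\alpha,z}(X|B')_{\mathcal N(\rho)}$ for every state with $X$ a classical bit and every channel $\mathcal N_{B\to B'}$ with $\dim B,\dim B'\le3$.*

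*Unless $\alpha<1$ and $\lambda<1-z/(1-\alpha)$, the bound $3$ can be replaced by $2$.*

In particular, for any bounds $\dim A\le m$ and $\dim B,\dim B'\le n$ with $m\ge2$ and $n\ge3$, the region is exactly $\mathcal D$. This holds whether the states are classical–quantum, separable or arbitrary.

In the rest of this section, $X$ is always a classical bit.

### A. Constraints on $z$

**Proposition III.2.** *Let $\alpha<1$ and $c>0$. If $\kappa>1$ or $p>1$, then measuring a qubit violates DPI.*

*Proof.* Let $\omega$ be a faithful qubit state and $S\ge0$. For small $t>0$, take $\rho_0=\omega-tS$ and $\rho_1=tS$. There is a constant $C$ such that $(1-Ct)\omega^p\le\rho_0^p\le(1+Ct)\omega^p$. The first block therefore contributes $(1+O(t))\Psi_{c,z}(\omega\|\sigma)$, uniformly in $\sigma$.

Since $t=o(t^\alpha)$, Lemma II.2 gives

$$Q(\rho)=1+t^\alpha\Psi_{\alpha,z}(S\|\omega)+o(t^\alpha).$$

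After applying $\Delta$, both $Q(\rho')$ and $Q_{\rm cl}(\rho')$ have the same expansion with $\Delta S$ and $\Delta\omega$. It suffices to arrange $\Psi_{\alpha,z}(S\|\omega)>\Psi_{\alpha,z}(\Delta S\|\Delta\omega)$.

If $\kappa>1$, take $S=|0\rangle\langle0|$ and a nondiagonal $\omega$. The two sides are $((\omega^\kappa)_{00})^z$ and $\omega_{00}^{\kappa z}$, and the strict Jensen inequality applies.

If $p>1$, take $S=|+\rangle\langle+|$ and $\omega=\operatorname{diag}(1-\delta,\delta)$. As $\delta\downarrow0$, the two sides tend to $2^{-z}$ and $2^{-\alpha}$, and $z<\alpha$. ∎

**Proposition III.3.** *If $\alpha>1$ and $p<1$, then weak dephasing of a qubit violates DPI.*

*Proof.* Let $\rho=\rho^{b_\varepsilon,\varepsilon}$ with $\varepsilon=1/3$, and apply $(1-t)\,\mathrm{id}+t\Delta$. The marginal is unchanged, and $R_\pm$ becomes

$$R'_\pm=(1-t)R_\pm+t\omega\ge(1-t)R_\pm+\tfrac t3(I-R_\pm).$$

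Operator monotonicity gives $(R'_\pm)^p\ge(1-t)^p\big(R_\pm+\delta(I-R_\pm)\big)$ with $\delta=(t/3)^p$.

Put $y_\pm=\langle\psi_\pm|T_\sigma|\psi_\pm\rangle$ and $h_\pm=|\langle\psi_\pm^\perp|T_\sigma|\psi_\pm\rangle|^2$. Testing on the vector $T_\sigma^{1/2}\psi_\pm$ shows that $T_\sigma^{1/2}(R'_\pm)^pT_\sigma^{1/2}$ has an eigenvalue at least $(1-t)^p(y_\pm+\delta h_\pm/y_\pm)$. Since $z>\alpha>1$,

$$Q(\rho'|\sigma)\ge(1-t)^\alpha\big[Q(\rho|\sigma)+\delta J(\sigma)\big],\qquad J(\sigma)=2^{-\alpha}z\sum_\pm y_\pm^{z-2}h_\pm. \tag{6}$$

A term with $y_\pm=0$ is read as zero.

We claim that $J>0$ at every optimizer of $Q(\rho|\cdot)$. Suppose $J(\sigma)=0$. Then $\psi_+$ and $\psi_-$ are eigenvectors of $T_\sigma$. They are neither parallel nor orthogonal, so $T_\sigma$ is a positive multiple of $I$. For $r=0$ this is impossible, because $T_\sigma=\omega^\kappa$.

For $r\ne0$, it makes $\sigma$ diagonal and faithful. On diagonal states, $Q(\rho|\sigma)=2^{1-\alpha}(\sum_j\omega_{jj}^{1+q}\sigma_{jj}^r)^z$. Stationarity then says that $\omega_{jj}(T_\sigma)_{jj}/\sigma_{jj}$ does not depend on $j$. Hence $\sigma=\omega$ and again $T_\sigma=\omega^\kappa$, a contradiction.

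It follows that there is $g>0$, independent of $t$, with

$$Q(\rho')\ge(1-t)^\alpha\big(Q(\rho)+g\delta\big).$$

For $r\ge0$, evaluate (6) at an optimizer. For $r<0$, the identity $y_++y_-=2\operatorname{Tr}\omega^{1+q}\sigma^r$ shows that sublevel sets of $Q(\rho|\cdot)$ are compact sets of faithful states. So for some $g>0$, every $\sigma$ satisfies $Q(\rho|\sigma)\ge Q(\rho)+g$ or $J(\sigma)\ge g$, and (6) applies.

Since $t=o(\delta)$, we get $Q(\rho')>Q(\rho)$ for small $t$. ∎

**Proposition III.4.** *If $\alpha>1$, $q\ge-1$ and $\kappa<-1$, then preparing a qubit from a bit violates DPI.*

*Proof.* Here $r=\kappa-q<0$. Use (5) with $m=\sqrt\varepsilon$. By Lemma II.1,

$$2^{\alpha-1}Q(\tau^m)=\tfrac12\big[(1+m)^\alpha+(1-m)^\alpha\big]=1+O(\varepsilon).$$

For the output, Lemma II.3 applies with $\xi\sim\varepsilon^{(2+q)/(1-r)}$. This exponent lies in $(0,1)$, because $q\ge-1$ and $\kappa<-1$. Thus $\varepsilon=o(\xi)$, and $Q$ increases for small $\varepsilon$. ∎

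**Proposition III.5.** *If $\alpha>1$, $-1\le q\le0$, $\kappa\ge-1$ and $p>2$, then preparing a qubit from a bit violates DPI.*

*Proof.* Here $c>0$ and $r<1$. Since $\kappa<0$ and $p>2$, we can choose $\nu$ with $1+\kappa/2<\nu<1+\kappa/p=1/\alpha$. Put $a=t^\nu$. As $t\downarrow0$,

$$a\to0,\qquad t=o(a^\alpha),\qquad t^\kappa(t/a)^2\to\infty. \tag{7}$$

Take $\rho_0=\operatorname{diag}(1-a,0)$ and $\rho_1=\operatorname{diag}(a,2t)$, and put $N=(1-a)^\alpha+a^\alpha$. Lemma II.1 gives

$$Q(\rho)=(N^{1/c}+2t)^c=N+2ct+o(t).$$

Prepare $|0\rangle$ from $|0\rangle$ and $|+\rangle$ from $|1\rangle$. The block $\rho_0$ is unchanged. The other block and the output marginal are

$$\rho_1'=\begin{pmatrix}a+t&t\\t&t\end{pmatrix},\qquad\omega=\begin{pmatrix}1+t&t\\t&t\end{pmatrix}.$$

The top eigenvalue of $\rho'_1$ is at least $a$. Its eigenvector $e=\cos\theta|0\rangle+\sin\theta|1\rangle$ has $\tan2\theta=2t/a$, so $\sin\theta\sim t/a$.

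Let $y_0=\langle0|T_\sigma|0\rangle$ and $y_1=\langle e|T_\sigma|e\rangle$. From (1) and the Gram determinant, using $\det\omega=t$,

$$Q(\rho'|\sigma)\ge(1-a)^\alpha y_0^z+a^\alpha y_1^z,\qquad y_0y_1\ge t^q(\det\sigma)^r\sin^2\theta. \tag{8}$$

Suppose $r\ge0$, and choose $\sigma=\omega/(1+2t)$. Since $0<-\kappa\le1$, Jensen's inequality gives

$$(1+2t)^\kappa\le(\omega^\kappa)_{00}\le\big((\omega^{-1})_{00}\big)^{-\kappa}=1 .$$

Thus $y_0=1+O(t)$, and $y_1\to\infty$ by (7) and (8). For small $t$, we get $Q(\rho')\ge N+a^\alpha-O(t)>Q(\rho)$.

Suppose $r<0$, and let $\delta$ be the smaller eigenvalue of $\sigma$. Then $y_0,y_1\ge(1-\delta)^r(1+2t)^q$. Fix $L>0$ with $z(|r|L+2q)>2c$.

- If $\delta\ge Lt$, then $Q(\rho'|\sigma)\ge N+z(|r|L+2q)t+o(t)$.
- If $\delta<Lt$, then $y_0y_1\ge L^rt^\kappa\sin^2\theta\to\infty$. So one of the $y_x^z$ is at least $2$, and $Q(\rho'|\sigma)\ge N+a^\alpha-O(t)$.

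Both bounds are uniform in $\sigma$ and exceed $Q(\rho)$ for small $t$. ∎

### B. Constraints on $\lambda$

**Proposition III.6 (Upper bound, $\alpha<1$).** *If $\alpha<1$ and $q<0$, then $H^\lambda_{\alpha,z}(X|B)>H_\alpha(X)$ for some state with $B$ a qubit.*

*Proof.* Take $\rho_x=\frac15|u_x\rangle\langle u_x|$ with

$$u_0=|0\rangle+2\sqrt\varepsilon\,|1\rangle,\qquad u_1=2|0\rangle-\sqrt\varepsilon\,|1\rangle,$$

so that $\omega=\operatorname{diag}(1,\varepsilon)$. Since $r=\kappa-q>0$, every $\sigma$ gives a lower bound on $Q(\rho)$.

Fix $L>0$ and let $\sigma$ project onto $\phi=|0\rangle+L\varepsilon^{(1-q)/2}|1\rangle$. As $q<0$, we have $\|\phi\|^2=1+o(\varepsilon)$. By (1),

$$\begin{aligned}5^\alpha Q(\rho)&\ge\|\phi\|^{-2z}\big[(1+4\varepsilon)^{\alpha-z}(1+2L\varepsilon)^{2z}+(4+\varepsilon)^{\alpha-z}(2-L\varepsilon)^{2z}\big]\\&=1+4^\alpha+\varepsilon\big[zL(4-4^\alpha)+(\alpha-z)(4+4^{\alpha-1})\big]+o(\varepsilon).\end{aligned}$$

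After discarding $B$, we have $5^\alpha Q(\rho')=1+4^\alpha+O(\varepsilon)$, independently of $L$. Since $4>4^\alpha$, taking $L$ large and then $\varepsilon$ small proves the claim. ∎

**Proposition III.7 (Upper bound, $\alpha>1$).** *If $\alpha>1$ and $q>0$, then a qubit bit-flip channel violates DPI.*

*Proof.* Here $r<0$ and $\gamma:=(1+q)/(1-r)\in(0,1)$. Let $\rho=\rho^{b_\varepsilon,\varepsilon}$. The choice $\sigma=\omega^\gamma/\operatorname{Tr}\omega^\gamma$ gives

$$2^{\alpha-1}Q(\rho)\le(\operatorname{Tr}\omega^\gamma)^{(1-r)z}=1+(1-r)z\,\varepsilon^\gamma+o(\varepsilon^\gamma).$$

Fix $L$ with $L^{q/(1-r)}>2$, and flip the qubit with probability $(L-1)\varepsilon$. The output is $\rho^{b_\varepsilon,\varepsilon'}$ with $\varepsilon'=L\varepsilon+O(\varepsilon^2)$. Lemma II.3 applies with $\xi\sim L^{q/(1-r)}\varepsilon^\gamma$ and gives $Q(\rho')>Q(\rho)$ for small $\varepsilon$. ∎

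The next counterexample is the only one that uses a third dimension. In it, coherence with a dominant level $|0\rangle$ adds weight to the marginal on the other two levels without creating new small eigenvalues in the blocks. This replaces the splitting of one symbol into many.

**Proposition III.8 (Lower bound, $\alpha<1$).** *If $\alpha<1$, $p\le1$, $\kappa\le1$ and $q>1$, then a pinching of a qutrit violates DPI.*

*Proof.* Here $r<0$. Fix $L>0$, let $\Pi=|2\rangle\langle2|$, and take the blocks $\frac12S_\pm$ with

$$S_\pm=|u_\pm\rangle\langle u_\pm|+\varepsilon\Pi,\qquad u_\pm=|0\rangle\pm\sqrt\varepsilon\,\big(L|1\rangle+|2\rangle\big).$$

The marginal is

$$\omega=1\oplus\varepsilon W,\qquad W=\begin{pmatrix}L^2&L\\L&2\end{pmatrix}.$$

The eigenvalues of $W$ satisfy $w_+\ge L^2$ and $w_-=L^2/w_+\le1$. If $\pi$ is the squared overlap of $|2\rangle$ with the top eigenvector, then $2=W_{22}\le\pi w_++1$. Hence

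$$(W^q)_{22}\ge\pi w_+^q\ge L^{2(q-1)}. \tag{9}$$

*The input.* The matrices $K_\pm=\omega^{q/2}S_\pm^p\omega^{q/2}$ have rank two and are conjugate under $\operatorname{diag}(1,-1,-1)$. Let $k_1\ge k_2$ be their nonzero eigenvalues. Applying (2) to each block gives

$$2^{\alpha-1}Q(\rho)\ge\big(k_1^{z/c}+k_2^{z/c}\big)^c .$$

As $\varepsilon\downarrow0$ we have $k_1\to1$. Operator monotonicity gives

$$k_1\ge(S_+^p)_{00}\ge\|u_+\|^{2(p-1)}=\big(1+\varepsilon(L^2+1)\big)^{p-1}.$$

To bound $k_2$, pass to the second exterior power. We have $\wedge^2S_+=\varepsilon|\chi\rangle\langle\chi|$ with $\chi=|0\rangle\wedge|2\rangle+\sqrt\varepsilon L\,|1\rangle\wedge|2\rangle$. Since $|1\rangle\wedge|2\rangle$ is an eigenvector of $\wedge^2\omega^q$,

$$k_1k_2=\operatorname{Tr}\wedge^2K_+=\varepsilon^p\|\chi\|^{2p-2}\langle\chi|\wedge^2\omega^q|\chi\rangle\ge\varepsilon^{p+q}\|\chi\|^{2p-2}(W^q)_{22}.$$

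Using (9), $\|\chi\|\to1$ and $(p+q)z=c$, we obtain

$$2^{\alpha-1}Q(\rho)\ge1+\varepsilon\big[(\alpha-z)(L^2+1)+cL^{2(q-1)z/c}\big]+o(\varepsilon). \tag{10}$$

*The output.* Pinch with $\{\Pi,I-\Pi\}$. Then $S_\pm$ becomes $|v_\pm\rangle\langle v_\pm|+2\varepsilon\Pi$, where $v_\pm=|0\rangle\pm\sqrt\varepsilon L|1\rangle$. The marginal becomes $\operatorname{diag}(1,\varepsilon L^2,2\varepsilon)$. Choosing $\sigma=\operatorname{diag}(1-2\varepsilon,\varepsilon,\varepsilon)$ and using $\kappa>0$ gives

$$\begin{aligned}2^{\alpha-1}Q(\rho')&\le(1+\varepsilon L^2)^{\alpha-z}\big[(1-2\varepsilon)^r+L^{2+2q}\varepsilon^{1+\kappa}\big]^z+2^c\varepsilon\\&=1+\varepsilon\big[(\alpha-z)L^2-2rz+2^c\big]+o(\varepsilon).\end{aligned}\tag{11}$$

The term $(\alpha-z)L^2$ appears in both (10) and (11), while $L^{2(q-1)z/c}\to\infty$ as $L\to\infty$. Taking $L$ large and then $\varepsilon$ small gives $Q(\rho)>Q(\rho')$. ∎

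**Proposition III.9 (Lower bound, $\alpha>1$).** *If $\alpha>1$ and $q<-1$, then preparing a qubit from a bit violates DPI.*

*Proof.* Use (5) with $m=1$. The input does not depend on $\varepsilon$, and its value of $Q$ is finite. The output satisfies

$$Q(\rho')\ge2^{1-\alpha}\varepsilon^{(1+q)z}\to\infty .$$

For $r>0$, this follows by choosing $\sigma=|1\rangle\langle1|$. For $r\le0$, it follows from $T_\sigma\ge\omega^q$. ∎

*Proof of Theorem III.1.* The implication $1\Rightarrow2$ is [1, Theorem 5.2], and $2\Rightarrow3$ is trivial. Assume condition 3.

Let $\alpha<1$. Proposition III.6 gives $q\ge0$, hence $c>0$. Proposition III.2 then gives $p\le1$ and $\kappa\le1$. Finally, Proposition III.8 gives $q\le1$. These are the conditions defining $\mathcal D_1$.

Let $\alpha>1$. Propositions III.7 and III.9 give $-1\le q\le0$. Propositions III.3 and III.4 give $p\ge1$ and $\kappa\ge-1$. Finally, Proposition III.5 gives $p\le2$. These are the conditions defining $\mathcal D_2$.

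Only Proposition III.8 uses a qutrit, and it is needed only when $\alpha<1$ and $q>1$. ∎

**Remark III.10.** Classical side information cannot replace the qutrit, whatever its size. For a bit with conditional biases $m_y\in[-1,1]$, formula (4) reads

$$Q_{\rm cl}^{1/c}=\sum_yw_yF(m_y),\qquad F(m)=\Big[\big(\tfrac{1+m}2\big)^\alpha+\big(\tfrac{1-m}2\big)^\alpha\Big]^{1/c}.$$

By Jensen's inequality, DPI under all stochastic maps on $Y$ holds if $F$ is concave ($\alpha<1$) or convex ($\alpha>1$).

For $\alpha=\frac12$ and $\lambda=\frac32$, the function $F(m)=2-m^2+2\sqrt{1-m^2}$ is concave. For $\alpha=2$ and every $\lambda>1$, the function $F$ is convex, because $\log(1+m^2)$ is convex on $[-1,1]$. All these parameters lie outside $\mathcal D$.

## IV. Measurements and preparations

In this section we assume $c>0$ and $\lambda\le1$. Apart from the boundary $c=0$, these restrictions are already imposed by classical states on unrestricted alphabets [2, Propositions III.2 and III.5].

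For a classical register $Y$, put $H^\lambda_\alpha(A|Y)=\frac1{1-\alpha}\log Q_{\rm cl}$. Consider the following properties, each required for all finite-dimensional states, with $A$ allowed to be quantum.

- **(M)** $H^\lambda_{\alpha,z}(A|B)\le H^\lambda_\alpha(A|Y)$ whenever $Y$ is the outcome of a measurement of $B$.
- **(P)** $H^\lambda_\alpha(A|Y)\le H^\lambda_{\alpha,z}(A|B)$ whenever $B$ is prepared from $Y$.

**Theorem IV.1.** *Let $c>0$ and $\lambda\le1$.*

1. *If $\alpha<1$, then* (P) *holds for every $z>0$, and* (M) *holds if and only if*
$$z\ge z_*:=\max\{\alpha,\ 1-\alpha,\ (1-\lambda)(1-\alpha)\}.$$
2. *If $\alpha>1$, then* (M) *holds if and only if $z\le\alpha$, and* (P) *holds if and only if*
$$z\ge z_*:=\max\{\alpha/2,\ \alpha-1,\ (1-\lambda)(\alpha-1)\}.$$

*In particular,* (M) *and* (P) *together are equivalent to the full DPI.*

Monotonicity in the parameters is studied in [1]. We need monotonicity in $z$ outside $\mathcal D$, so we include a proof.

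**Lemma IV.2.** *For fixed $\alpha$, $\lambda$ and $\rho$, the quantity $Q_z(\rho)$ is nonincreasing in $z\in(0,\infty)$.*

*Proof.* Replacing $z$ by $z/k$ with $0<k<1$ multiplies $p,q,r$ by $k$. For $r=0$, the claim is (3).

Let $r<0$. Given a faithful $\sigma$, define

$$\tilde\sigma=\big(\omega^{kq/2}T_\sigma^{-k}\omega^{kq/2}\big)^{1/(k|r|)}.$$

Then $\omega^{kq/2}\tilde\sigma^{kr}\omega^{kq/2}=T_\sigma^k$. By (3),

$$\operatorname{Tr}\tilde\sigma\le\operatorname{Tr}\big(\omega^{q/2}T_\sigma^{-1}\omega^{q/2}\big)^{1/|r|}=1 .$$

Normalizing $\tilde\sigma$ can therefore only decrease $\tilde\sigma^{kr}$. A second use of (3) gives

$$Q_{z/k}(\rho)\le\operatorname{Tr}\big(\rho^{kp/2}(I\otimes T_\sigma^k)\rho^{kp/2}\big)^{z/k}\le Q_z(\rho|\sigma).$$

Now take the infimum over $\sigma$.

Let $r>0$. We use the multivariate Araki–Lieb–Thirring inequality [12], in the log-majorization form of [13]. For positive semidefinite $M_1,M_3$, positive definite $M_2$ and every $s>0$, it implies

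$$\operatorname{Tr}\big|M_1^kM_2^kM_3^k\big|^{s/k}\le\sup_{u\in\mathbb R}\operatorname{Tr}\big|M_1M_2^{1+iu}M_3\big|^s .$$

Take $M_1=I\otimes\sigma^{r/2}$, $M_2=I\otimes\omega^{q/2}$, $M_3=\rho^{p/2}$ and $s=2z$. This yields

$$Q_{z/k}(\rho|\sigma)\le\sup_uQ_z\big(\rho\,\big|\,\omega^{-iuq/2}\sigma\omega^{iuq/2}\big)\le Q_z(\rho),$$

and the supremum over $\sigma$ completes the proof. ∎

*Proof of Theorem IV.1.* **Sufficiency.** On $\mathcal D$ we have $r\le1$. There, both properties follow from Lemma II.1 and [1, Theorem 5.2]. Recall that $H_\alpha^\lambda(A|Y)$ does not depend on $z$.

For $\alpha<1$, the triple lies in $\mathcal D$ exactly when $z\ge z_*$. By Lemma IV.2, $H^\lambda_{\alpha,z}$ is nonincreasing in $z$. So (P) extends to all smaller $z$.

For $\alpha>1$, the triple lies in $\mathcal D$ exactly when $z_*\le z\le\alpha$. This interval is nonempty because $(1-\lambda)(\alpha-1)=\alpha-c<\alpha$. Now $H^\lambda_{\alpha,z}$ is nondecreasing in $z$. So (M) extends to all smaller $z$, and (P) to all larger $z$.

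**Necessity for (P).** Let $\alpha>1$. Propositions III.9, III.4 and III.5 use preparations, and their estimates on the input also hold for $Q_{\rm cl}$. They give $q\ge-1$, $\kappa\ge-1$ and $p\le2$ in turn. Together these say $z\ge z_*$.

**Necessity for (M), $\alpha<1$.** The proof of Proposition III.2 gives $p,\kappa\le1$. Suppose $q>1$, so that $r<0$. Take a faithful nondiagonal qubit state $\omega$ and $S=s|0\rangle\langle0|\le\omega$ with $s>0$. Let $\rho$ consist of the block $\omega-S$ and $n$ copies of $S/n$, and measure with $\Delta$.

From $T_\sigma\ge\omega^q$ and (4),

$$n^{\alpha-1}Q(\rho)\ge s^\alpha\big((\omega^q)_{00}\big)^z,\qquad\lim_{n\to\infty}n^{\alpha-1}Q_{\rm cl}(\rho')=s^\alpha\omega_{00}^{qz}.$$

By the strict Jensen inequality, (M) fails for large $n$. Hence $q\le1$, and $z\ge z_*$.

**Necessity for (M), $\alpha>1$.** Suppose $z>\alpha$. Let $\omega=\operatorname{diag}(1-\delta,\delta)$ and $S=\delta|+\rangle\langle+|\le\omega$. As $\delta\downarrow0$,

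$$\frac{\Psi_{\alpha,z}(\Delta S\|\omega)}{\Psi_{\alpha,z}(S\|\omega)}\to2^{z-\alpha}>1 .$$

Fix $\delta$ for which this ratio exceeds $1$. Let $\rho$ have the blocks $(1-t)\omega$ and $tS$, together with $n$ copies of $t(\omega-S)/n$. Lemma II.2 gives

$$Q(\rho)=(1-t)^\alpha+t^\alpha\big[\Psi_{\alpha,z}(S\|\omega)+n^{1-\alpha}\Psi_{\alpha,z}(\omega-S\|\omega)\big]+o(t^\alpha).$$

After measuring with $\Delta$, the same expansion holds for $Q_{\rm cl}(\rho')$ with $\Delta S$ in place of $S$. Taking $n$ large and then $t$ small gives $Q_{\rm cl}(\rho')>Q(\rho)$, so (M) fails. ∎

## V. Conclusion

For the entropies $H^\lambda_{\alpha,z}$, monotonicity for one classical bit and one qutrit is equivalent to data processing in all dimensions. Neither a bounded alphabet nor the absence of entanglement enlarges the parameter region. Restricting the channels to measurements or to preparations does enlarge it, and Theorem IV.1 gives the exact extent.

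A binary alphabet is the smallest nontrivial one, and Remark III.10 shows that the side information must be quantum. We have not determined whether a qubit also suffices to force the one remaining constraint, $\lambda\ge1-z/(1-\alpha)$ for $\alpha<1$.
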